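\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Removing the bias of cluster phase-space dynamics at fixed cluster size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster phase-space methods give access to quenches in two dimensions, but their systematic error is uncontrolled and is usually reduced by enlarging the clusters at exponential cost. We remove this error at fixed cluster size for nearest-neighbor SU($N$) lattice models. We first show that better initial sampling cannot do so. For every sampler, including that of the cluster discrete truncated Wigner approximation (C-dTWA), some two-site correlation has an error of order $(gt)^2$, where $g$ is the inter-cluster coupling. We then replace the initial noise by discrete measurement-and-feedback events on the cluster boundaries and extrapolate in the noise level. All trajectories are normalized cluster wave functions drawn with positive probabilities. For any cluster size, dimension, and finite time, we prove that the bias falls exponentially with the number of noise levels. Accuracy $\epsilon$ requires $O(\epsilon^{-p})$ trajectories, uniformly in the system size. In two dimensions, $p$ tends to the Monte Carlo value $2$ as the clusters grow. Local observables at any fixed time can therefore be computed at cost $O(\epsilon^{-2-\delta})$ for every $\delta>0$, whereas the best earlier bound known to us has an exponent that grows linearly with time. For the Bose-Hubbard Mott quench, we also find a C-dTWA bias that decays only as the inverse linear cluster size and is removed by the extrapolation.
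\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quantum simulators can follow the spreading of correlations in two-dimensional lattices after a quench~\cite{takasu}. Checking such experiments calls for classical calculations whose errors can be reduced at will. Tensor networks provide this only while the entanglement remains small~\cite{kaneko}.

Phase-space methods instead average mean-field trajectories over random initial conditions. The discrete truncated Wigner approximation does this site by site~\cite{schachenmayer,zhu}, and the Gaussian cluster approximation treats small groups of sites exactly~\cite{wurtz}. Nagao and Yunoki combined the two in the C-dTWA for SU($N$) systems~\cite{nagao}; see also Ref.~\cite{braemer}. With $2\times2$ clusters they reproduced the early correlation dynamics of a Bose-Hubbard experiment. They also found deviations from exact results at later times, and noted that $3\times3$ clusters were already difficult to reach. Recent extensions~\cite{vahedi,venkatesh} likewise gain accuracy by enlarging the clusters. Corrections based on correlation hierarchies can be unstable~\cite{pucci,kunimi}.

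The coupling between clusters can also be decoupled exactly with signed weights~\cite{mitarai,sun,harrow}. The sampling overhead is then exponential in the time multiplied by the number of cut bonds. In dimension $d\ge2$, this overhead is superpolynomial in the inverse error $1/\epsilon$ even after restriction to a light cone. Polynomial cost at fixed time was obtained by Wild and Alhambra with a cluster expansion~\cite{wild}. McDonough, Yin, Lucas, and Zhang improved it to
\begin{align}
\exp\left\{O\left[(1+vt)^{d-1}(vt+\ln\epsilon^{-1})\right]\right\},
\label{eq:mylz}
\end{align}
where $v$ is a Lieb-Robinson velocity~\cite{mcdonough}. To our knowledge, this is the best general bound in the literature for $d\geq2$.

In this paper, we construct a cluster trajectory method that converges to the exact dynamics without any change of the clusters. Its sampling cost is polynomial in $1/\epsilon$ and independent of the volume at every finite time. Three noise levels already exceed the order of accuracy that any initial sampling can guarantee. In two dimensions, the method replaces the factor $\epsilon^{-O(1+vt)}$ in Eq.~(\ref{eq:mylz}) by $\epsilon^{-2-\delta}$ for product initial states, with only polylogarithmic memory.

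Several ingredients are known. Measurement and feedback reproduce an interaction at the price of decoherence~\cite{hofmann,kafri}, and Tilloy noted that this permits classical simulation with product states~\cite{tilloy}. Our discrete events use the operations of the gate decomposition in Ref.~\cite{mitarai}. Boundary measurements also serve as an approximate environment in Ref.~\cite{bermejo}. Extrapolation in a noise level comes from error mitigation~\cite{temme,li} and has been combined with classical simulation~\cite{rakovszky,thompson,schuster}. Our locality estimate extends the idea of volume-law tails~\cite{mcdonough} to complex dissipation rates. The new point is that the extrapolation converges uniformly in the volume, although it starts from noise strong enough to prevent all entanglement between clusters.

Section~\ref{sec:form} formulates the method and states the general results. Section~\ref{sec:2d} treats two dimensions and the Bose-Hubbard quench, and Sec.~\ref{sec:concl} concludes. Appendix~\ref{app:spin} proves the limitation of initial sampling, and Appendix~\ref{app:tech} contains the remaining proofs.

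\section{Formulation: Extrapolated cluster trajectories for SU($N$) spin systems}
\label{sec:form}

We set $\hbar=1$ and consider $N$-level sites on a $d$-dimensional periodic lattice, tiled by cubic clusters of side $L\geq1$. A nearest-neighbor bond is \emph{cut} if it joins different clusters. The Hamiltonian is
\begin{align}
H=\sum_i h_i+\sum_b h_b,\qquad h_b=\sum_{e\in b}J_eA_eB_e .
\label{eq:H}
\end{align}
The Hermitian operators $A_e$ and $B_e$ act on the two ends of the bond $b$ and square to the identity. Such operators span all Hermitian matrices, so Eq.~(\ref{eq:H}) is the general nearest-neighbor model. The $h_i$ and $J_e$ may be piecewise continuous in time. Bonds may vanish, which allows open boundaries. We assume $\sum_{e\in b}|J_e|\le\mathcal J$ on all bonds and $\sum_{e\in b}|J_e|\le g$ on cut bonds, with $0<g\le\mathcal J$. The initial state is a product of pure cluster states.

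A cluster truncated Wigner method draws a matrix $\mathcal A_\mu(0)$ for each cluster $\mu$ and solves
\begin{align}
\partial_t\mathcal A_\mu=-i[\Gamma_\mu+\Phi_\mu,\mathcal A_\mu].
\label{eq:mf}
\end{align}
Here $\Gamma_\mu$ collects the terms inside the cluster. The mean field $\Phi_\mu$ collects its cut terms, with each outside operator replaced by its trace against the neighboring matrix. The state is approximated by the average of $\bigotimes_\mu\mathcal A_\mu(t)$. The discrete and Gaussian versions differ only in the initial distribution, and no choice of it removes the second-order error.

\begin{proposition}\label{prop:barrier}
Fix a pure product state of the sites and a cut bond. Let the Hermitian matrices $\mathcal A_\mu(0)$ have any joint distribution with finite fourth moments, chosen independently of the Hamiltonian and the observable. Then there are a Hamiltonian of strength $g$ and a product observable of norm one, both on this bond, for which the error $E(t)$ of the method satisfies
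\begin{align}
\liminf_{t\to0}\frac{|E(t)|}{(gt)^2}\ge\frac4{11}.
\end{align}
\end{proposition}

We therefore move the randomness from the initial time to the cluster boundaries. Fix a \emph{noise level} $\lambda\ge1$. Each cluster carries a wave function $|\psi_\mu\rangle$, which starts in the physical initial state and evolves under $\Gamma_\mu$. For every term $e$ of every cut bond, independent Poisson clocks trigger three kinds of event. We write $\sigma_e=\mathrm{sgn}\,J_e$.
\begin{enumerate}
\item At rate $2|J_e|$, draw $s=\pm1$ with probability $(1+s\langle A_e\rangle)/2$. Project the cluster of $A_e$ onto $A_e=s$ and normalize it. Apply $e^{-i\pi s\sigma_eB_e/4}$ to the other cluster.
\item At rate $2|J_e|$, do the same with $A_e$ and $B_e$ exchanged.
\item At rate $4(\lambda-1)|J_e|$, apply one of $1$, $A_e$, $B_e$, and $A_eB_e$, chosen uniformly.
\end{enumerate}
The state $|\Psi\rangle=\bigotimes_\mu|\psi_\mu\rangle$ remains a normalized product, so no trajectory can diverge. A cut bond experiences at most $4\lambda gt$ events on average.

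To find the averaged dynamics, drop the index $e$ and define
\begin{align}
\Pi\rho=\tfrac14(\rho+A\rho A+B\rho B+AB\rho AB).
\end{align}
The projection and the rotation in the first event act as
\begin{align}
\rho&\mapsto\tfrac14(\rho+A\rho A)+\tfrac s4\{A,\rho\},\nonumber\\
\rho&\mapsto\tfrac12(\rho+B\rho B)-\tfrac{is\sigma}2[B,\rho].
\label{eq:kick}
\end{align}
Composing these maps and summing over $s$ gives $\Pi\rho-\frac{i\sigma}4\{A,[B,\rho]\}$. The second event gives $\Pi\rho-\frac{i\sigma}4[A,\{B,\rho\}]$, and the third gives $\Pi\rho$. The two nested brackets add up to $2[AB,\rho]$. Hence the average $\rho_\lambda$ of $|\Psi\rangle\langle\Psi|$ obeys exactly
\begin{align}
\partial_t\rho_\lambda&=-i[H,\rho_\lambda]+\lambda\sum_{b\ \mathrm{cut}}\mathcal D_b\rho_\lambda,\nonumber\\
\mathcal D_b&=4\sum_{e\in b}|J_e|(\Pi_e-1).
\label{eq:master}
\end{align}
The commutator in Eq.~(\ref{eq:kick}), averaged over $s$ and multiplied by the rate, is $-iJ\langle A\rangle[B,\rho]$. The events thus generate the mean field of Eq.~(\ref{eq:mf}) together with its fluctuations.

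Let $F(\lambda)=\mathrm{Tr}[O\rho_\lambda(t)]$. The trajectories sample $F(\lambda)$ for $\lambda\ge1$, and the exact answer is $F(0)$. Our main result is that this gap can be bridged at every finite time.

\begin{theorem}\label{thm:main}
Let $O$ be Hermitian with $\|O\|\le1$, acting on at most $w$ sites at arbitrary distances. The constants below do not depend on the system size, on $N$, on the $h_i$, or on the initial state.

(a) For any $d$, $L$, and $t$, there are $q<1$, $\gamma$, and $\Lambda$, depending only on $d,L,\mathcal Jt,gt$, with the following property. For each $n\ge1$, the levels $\lambda_k\in[1,\Lambda]$ and weights $c_k$ of Eq.~(\ref{eq:nodes}) satisfy
\begin{align}
\Big|\sum_{k=0}^nc_kF(\lambda_k)-F(0)\Big|\le Cq^n,\quad
\sum_{k=0}^n|c_k|\le e^{\gamma n},
\label{eq:main}
\end{align}
where $C$ also depends on $w$. Root-mean-square error $\epsilon$ is reached with $O(\epsilon^{-p})$ trajectories, where $p=2+2\gamma/\ln(1/q)$.

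(b) For $d=2$ and $L\ge L_0(\mathcal Jt)$, one can take
\begin{align}
p\le2+C_1\sqrt{gt/\ln L},
\end{align}
with an absolute constant $C_1$.

(c) For $\mathcal Jt\le T$ and every $m\ge1$,
\begin{align}
\Big|\sum_{k=1}^m(-1)^{k-1}\binom mkF(k)-F(0)\Big|\le C_2(C_3mgt)^m,
\label{eq:rich}
\end{align}
where $C_2$ and $C_3$ depend only on $d,L,T,w$.
\end{theorem}

In particular, $3F(1)-3F(2)+F(3)$ has error $O((gt)^3)$, which Proposition~\ref{prop:barrier} rules out for initial sampling. The proof rests on a volume-independent bound for $F$ at complex $\lambda$, where it is defined by Eq.~(\ref{eq:master}).

\begin{lemma}\label{lem:analytic}
Let $r>0$, let $\ell\ge2$ be a multiple of $L$, and put
\begin{align}
\kappa&=14\mathcal J+12gr,\qquad \tau=9d\,gtr\,(2\ell)^d/L,\nonumber\\
\theta&=\tau+\ln(4e\,3^d).
\end{align}
Suppose that
\begin{align}
5^d\theta+d\ln(2\ell)\le\ell\ln\frac{\ell}{8ed\kappa t}.
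\label{eq:cond}
\end{align}
Then $|F(\lambda)|\le M\equiv(2^{d+1}e^{3^d\theta})^w$ in the rectangle $-r\le\mathrm{Re}\,\lambda\le2+r$, $|\mathrm{Im}\,\lambda|\le r$.
\end{lemma}

At $r=0$, the inequality~(\ref{eq:cond}) holds strictly for large $\ell$. It therefore holds for some $r>0$, whatever $L$ and $t$ are. The length $\ell$ only serves the proof and plays no part in the simulation. Given such an $r$, define
\begin{align}
\beta&=\frac{\pi}{4r},\qquad r_0=\tanh\Big(\beta+\frac\pi4\Big),\qquad u_*=\frac{\tanh\beta}{r_0},\nonumber\\
\varphi(u)&=1-\beta^{-1}\mathrm{artanh}(r_0u),\qquad \eta=\frac{1-u_*}4 .
\end{align}
The levels and weights, for $k=0,\dots,n$, are
\begin{align}
u_k&=-\eta\sin^2\frac{\pi k}{2n},\qquad \lambda_k=\varphi(u_k),\nonumber\\
c_k&=\prod_{j\ne k}\frac{u_*-u_j}{u_k-u_j}.
\label{eq:nodes}
\end{align}
Condition~(\ref{eq:cond}) remains true when $t$ is decreased. The same levels and weights therefore serve all earlier times and all observables.

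\section{Correlation propagation in two dimensions}
\label{sec:2d}

We now take the model studied in Ref.~\cite{nagao},
\begin{align}
H=-J\sum_{\langle i,j\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)+\frac U2\sum_in_i(n_i-1),
\end{align}
on a square lattice with at most two bosons per site. The initial state has one boson on every site.

The hopping term on a bond equals $-J(Q_iQ_j+Q'_iQ'_j)$, with $Q=(a+a^\dagger)/\sqrt2$ and $Q'=i(a^\dagger-a)/\sqrt2$. Both operators have eigenvalues $0$ and $\pm\sqrt{3/2}$. If $P_0$ projects onto the kernel of $Q$, then $A_\pm=\sqrt{2/3}\,Q\pm P_0$ square to one and $Q=\sqrt{3/8}\,(A_++A_-)$. The same holds for $Q'$. We thus obtain Eq.~(\ref{eq:H}) with $g=\mathcal J=3J$. For a lattice ramp, $J$ is replaced by its maximum. The interaction $U$ does not enter the bounds.

The bias of the C-dTWA is explicit in this model. Let $G(t)$ be the average of $\langle(n_i-1)(n_j-1)\rangle$ over nearest-neighbor bonds after a sudden quench. Appendix~\ref{app:bh} shows that, for $L\times L$ clusters,
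\begin{align}
G_{\rm exact}(t)&=-4(Jt)^2+O(t^3),\nonumber\\
G_{\text{C-dTWA}}(t)&=-\Big(4+\frac1{2L}\Big)(Jt)^2+O(t^3).
\label{eq:bias}
\end{align}
The relative error at short times is $1/(8L)$. Each C-dTWA cluster matrix has $3^{2L^2}$ entries, so enlarging the clusters is an expensive way to reduce this error.

By Theorem~\ref{thm:main}(c), three noise levels give the exact coefficient of $t^2$ for every $L$. By part (a), $2\times2$ clusters suffice to compute $\langle a_i^\dagger a_j\rangle$ to any accuracy, at any finite time and any distance. As in the wave-function method of Ref.~\cite{wurtz}, each cluster stores only $3^{L^2}$ amplitudes. For $3\times3$ clusters, this is $19\,683$ numbers in place of about $3.9\times10^8$.

Part (b) reflects the geometry of two dimensions. The cut bonds lie on lines, and an $L\times L$ region contains only $O(L)$ of them. A complex noise level can amplify the contribution of that region by at most $e^{O(gtrL)}$. At fixed time, however, an operator crosses the region with amplitude $e^{-L\ln L+O(L)}$. The width $r$ can consequently grow like $\ln L$, and the extrapolation becomes better conditioned. This has a consequence for general two-dimensional models.

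\begin{corollary}\label{cor:cost}
Fix $N$, $w$, $\mathcal Jt$, and $\delta>0$. Consider any time-independent Hamiltonian~(\ref{eq:H}) on an open square lattice of any size, and a pure product state of the sites. Then $\langle O(t)\rangle$ can be estimated to root-mean-square error $\epsilon$ with an expected $O(\epsilon^{-2-\delta})$ arithmetic operations, storing $O(\ln^2\epsilon^{-1})$ numbers.
\end{corollary}

The exponent is independent of time. The corollary therefore improves on Eq.~(\ref{eq:mylz}) as $\epsilon\to0$ at every time for which the exponent there exceeds $2$. Its prefactor grows much faster with $t$ than that of Eq.~(\ref{eq:mylz}), so we claim no improvement for $t\to\infty$ at fixed $\epsilon$.

\section{Conclusions}
\label{sec:concl}

Initial sampling leaves a second-order error in cluster mean-field dynamics, whichever distribution is used. Discrete boundary events followed by extrapolation remove the bias at fixed cluster size and at every finite time. The number of trajectories is polynomial in the inverse error and independent of the volume. In two dimensions, its exponent can be brought arbitrarily close to that of ordinary Monte Carlo sampling.

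These results are analytical, and their constants are far from optimized. The price of removing the bias is statistical: the weights in Eq.~(\ref{eq:rich}), for example, have absolute sum $2^m-1$. We have not shown that the method is more accurate than the C-dTWA for a practical number of trajectories at the times of Ref.~\cite{takasu}. That question needs a numerical study. It also remains open whether this method has a time-independent exponent in three dimensions, and whether it extends to long-range couplings or unbounded occupations.

\appendix

\section{A two-spin test for arbitrary initial sampling}
\label{app:spin}

We prove Proposition~\ref{prop:barrier} by an argument in the spirit of Groenewold's obstruction to quantization~\cite{groenewold}. Call the ends of the bond $1$ and $2$. On each end, choose a two-dimensional subspace containing the initial state. Choose Pauli operators $X,Y,Z$ on it, extended by zero, so that the initial state has $X=1$. A unit combination of these operators is the average of two Hermitian operators that square to one. Hence $H=gA_1B_2$ has strength at most $g$ whenever $A$ and $B$ are such combinations.

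Lowercase letters denote traces against the cluster matrices. Equation~(\ref{eq:mf}) conserves $a_1$ and $b_2$. It rotates $(x_1,y_1,z_1)$ about the axis of $A$ at angular velocity $2gb_2$, and acts symmetrically on site $2$. We differentiate twice with respect to $2gt$ at $t=0$. The fourth moments justify differentiating under the average $\mathbb E$. Let $D$ be the largest absolute discrepancy between classical and quantum second derivatives in the ten tests below.

First take $H=gZ_1B_2$ and $O=X_1B_2$. The classical second derivative is $-\mathbb E[x_1b_2^3]$, and the quantum one is $-\langle X_1B_2\rangle$. The choices $B=X$ and $B=(X\pm Z)/\sqrt2$ give
\begin{align}
|\mathbb E[x_1x_2^3]-1|&\le D,\nonumber\\
|\mathbb E[x_1(x_2\pm z_2)^3]-2|&\le2\sqrt2D .
\end{align}
Since $6xz^2=(x+z)^3+(x-z)^3-2x^3$, it follows that
\begin{align}
\big|\mathbb E[x_1x_2z_2^2]-\tfrac13\big|\le\tfrac{2+4\sqrt2}6D\le\tfrac43D .
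\label{eq:third}
\end{align}
Now exchange the sites and use $X$, $(X\pm Z)/\sqrt2$, and $(X\pm Y)/\sqrt2$. These five tests give the same bound with $z_2^2$ replaced by $z_1^2$ or by $y_1^2$.

Finally take $O=X_1X_2$ with $H=gZ_1Z_2$ and with $H=gY_1Z_2$. In both cases $O$ commutes with $H$, so the quantum derivatives vanish. The classical second derivatives are the averages of
\begin{align}
-(z_1^2+z_2^2)x_1x_2&+2y_1z_1y_2z_2,\nonumber\\
-(y_1^2+z_2^2)x_1x_2&-2y_1z_1y_2z_2 .
\end{align}
Adding them yields $|\mathbb E[(y_1^2+z_1^2+2z_2^2)x_1x_2]|\le2D$. By Eq.~(\ref{eq:third}) and its two analogues, this average is at least $\frac43-\frac{16}3D$. Therefore $D\ge2/11$.

Consider a test that attains $D$. If $E(0)$ or $E'(0)$ is nonzero, then $|E(t)|/(gt)^2$ diverges as $t\to0$. Otherwise it tends to $2D\ge4/11$. \qed

\section{Technical details of the error bounds}
\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:analytic}}

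We work in the Heisenberg picture, with $s\in[0,t]$ corresponding to the physical time $t-s$. A bond has the generator $\mathcal K_b=i[h_b,\cdot\,]+\lambda\mathcal D_b$, where $\mathcal D_b=0$ on uncut bonds. It annihilates operators that act as the identity on both ends of $b$. In the norm induced by the operator norm, $\|\mathcal D_b\|\le6g$. Hence $\|\mathcal K_b\|\le2\mathcal J+6g(2+2r)\le\kappa$ throughout the rectangle.

\emph{Blocks.} Divide each axis into intervals whose lengths are multiples of $L$ in $[\ell,2\ell)$. An axis shorter than $\ell$ is kept whole. Products of these intervals are called blocks. A block $K$ owns the bonds that leave its sites in the positive coordinate directions. It owns at most $d(2\ell)^d$ bonds, of which at most $d(2\ell)^d/L$ are cut.

Two blocks are neighbors if their indices differ by at most one in each direction. Let $K^+$ be the union of $K$ and its neighbors. It contains every site within lattice distance $\ell$ of $K$. Bonds that share a site have equal or neighboring owners.

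Consider a generator made of all on-site terms and any subset of the bonds owned by a set $S$ of blocks. Write $\lambda=\lambda'+\lambda''$, with $\lambda'=\max(\mathrm{Re}\,\lambda,0)$ and $|\lambda''|\le\sqrt2r$. The evolution at $\lambda'$ is unital and completely positive, and hence contractive. The remaining part of the generator has norm at most
\begin{align}
6\sqrt2\,gr\,|S|\,d(2\ell)^d/L\le\omega\equiv\tau|S|/t .
\end{align}
By the Dyson series, the propagator from $s'$ to $s$ has norm at most $e^{\omega(s-s')}$.

\emph{Linked expansion.} Let $f_S$ be the value of $F(\lambda)$ when all on-site terms, but only the bonds owned by $S$, are kept. Inclusion-exclusion gives
\begin{align}
F=\sum_S\Delta_S,\qquad \Delta_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}f_{S'} .
\end{align}
Call a block a root if one of its bonds touches the support of $O$. There are at most $(d+1)w$ roots. If a connected component of $S$ contains no root, its bonds act only on identity factors and affect no $f_{S'}$. In that case $\Delta_S=0$.

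For the remaining sets $S$, discard the at most $3^dw$ blocks for which $K^+$ meets the support of $O$. From the rest, greedily choose a set $I$ with pairwise disjoint regions $K^+$. Each choice excludes at most $5^d$ blocks, so
\begin{align}
|I|\ge(|S|-3^dw)/5^d .
\end{align}
Fix $S_0\subseteq S\setminus I$. For $P\subseteq I$, define
\begin{align}
O_P(s)=\sum_{P'\subseteq P}(-1)^{|P\setminus P'|}O^{S_0\cup P'}(s),
\end{align}
where the superscript lists the blocks whose bonds are kept in the evolution. We prove below that
\begin{align}
\|O_I(t)\|\le e^{\tau|S|}\left[(2\ell)^d\Big(\frac{8ed\kappa t}{\ell}\Big)^{\ell}\right]^{|I|}.
\label{eq:key}
\end{align}
By Eq.~(\ref{eq:cond}), the bracket is at most $e^{-5^d\theta}$. The quantity $\Delta_S$ is a signed sum of expectation values of $O_I(t)$ over at most $2^{|S|}$ choices of $S_0$. Thus
\begin{align}
|\Delta_S|\le e^{3^d\theta w}(2e\,3^d)^{-|S|}.
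\label{eq:Delta}
\end{align}
In a graph of degree at most $z$, a given vertex lies in at most $(ez)^k$ connected sets of size $k$~\cite{borgs}. Here we may take $z=3^d$. Assign each component of $S$ to one root that it contains. Summing Eq.~(\ref{eq:Delta}) then gives
\begin{align}
|F|\le e^{3^d\theta w}\Big(\sum_{k\ge0}2^{-k}\Big)^{(d+1)w}=M .
\end{align}

\emph{Proof of Eq.~(\ref{eq:key}).} Let $\mathcal G_P$ be the generator with the bonds of $S_0\cup P$. The generator is additive over blocks, so
\begin{align}
\partial_sO_P=\mathcal G_PO_P+\sum_{K\in P}\sum_{b\in K}\mathcal K_bO_{P\setminus K}.
\label{eq:OP}
\end{align}
Let $\mathcal E_x$ replace site $x$ by its normalized partial trace times the identity. Put $\mathcal Q_x=1-\mathcal E_x$ and $\mathcal Q_X=\prod_{x\in X}\mathcal Q_x$. Then $\|\mathcal E_x\|\le1$ and $\|\mathcal Q_x\|\le2$. The map $\mathcal Q_x$ commutes with all on-site generators and with every $\mathcal K_b$ that does not touch $x$. For $b=(x,x')$, the identity $\mathcal K_b\mathcal E_x\mathcal E_{x'}=0$ gives
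\begin{align}
\mathcal K_b=\mathcal K_b(\mathcal Q_x+\mathcal E_x\mathcal Q_{x'}).
\label{eq:split}
\end{align}

Call $(P,X)$ admissible if each $x\in X$ lies at a distance $d_x<\ell$ from a block of $I\setminus P$, with at most one such site per block. The regions $K^+$ are disjoint. Hence no bond touches two sites of $X$, and no bond owned by $P$ touches $X$. Define
\begin{align}
c(P,X;s)=e^{-\omega s}\|\mathcal Q_XO_P(s)\| .
\end{align}
At $s=0$, this is at most one for $P=X=\emptyset$ and vanishes for all other admissible pairs.

Apply $\mathcal Q_X$ to Eq.~(\ref{eq:OP}). The part of $\mathcal G_P$ without the bonds touching $X$ commutes with $\mathcal Q_X$, and its propagator obeys the bound above. We treat the other terms as sources and use Eq.~(\ref{eq:split}). Duhamel's formula gives
\begin{align}
c(P,X;s)\le c(P,X;0)+\int_0^s(\mathcal Rc)(P,X;s')\,ds',
\label{eq:duhamel}
\end{align}
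where
\begin{align}
(\mathcal Rc)(P,X)={}&2\kappa\sum_{x\in X}\sum_{x'\sim x}\big[c(P,X)\nonumber\\
&\qquad\qquad+c(P,X-x+x')\big]\nonumber\\
&+\kappa\sum_{K\in P}\sum_{b\in K}\sum_{x\in b}c(P\setminus K,X+x).
\end{align}
Here $x'\sim x$ runs over the at most $2d$ neighbors of $x$. When $d_{x'}=\ell$, we replace $c(P,X-x+x')$ by its upper bound $2c(P,X-x)$. Only admissible pairs then occur.

Set $\zeta=\ell/(8d\kappa t)$, which exceeds one by Eq.~(\ref{eq:cond}), and $\nu=8d\kappa\zeta=\ell/t$. Define the comparison function
\begin{align}
\bar c(P,X;s)={}&e^{\nu s(|P|+|X|)}\big[(2\ell)^d\zeta^{-\ell}\big]^{|P|}\nonumber\\
&\times\prod_{x\in X}\big(2\zeta^{d_x-\ell}\big).
\end{align}
Moving a site of $X$ multiplies $\bar c$ by at most $\zeta$. This also holds for the replacement at $d_{x'}=\ell$. Each $x\in X$ therefore contributes at most $4d\kappa(1+\zeta)\bar c\le\nu\bar c$ to $\mathcal R\bar c$. The ends of the bonds owned by $K$ have $d_x\le1$. Each $K\in P$ therefore contributes at most $4d\kappa\zeta\bar c\le\nu\bar c$.

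It follows that $\mathcal R\bar c\le\partial_s\bar c$, and $c\le\bar c$ at $s=0$. The system is finite and $\mathcal R$ has nonnegative coefficients. Gr\"onwall's lemma, applied to the sum of the positive parts of $c-\bar c$, gives $c\le\bar c$ for all $s\le t$. Taking $(P,X)=(I,\emptyset)$ and $s=t$ proves Eq.~(\ref{eq:key}). \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part (a).} Choose $\ell$ and $r$ satisfying Eq.~(\ref{eq:cond}). For $|u|\le1$,
\begin{align}
|\mathrm{Im}\,\mathrm{artanh}(r_0u)|&<\pi/4,\nonumber\\
|\mathrm{Re}\,\mathrm{artanh}(r_0u)|&\le\beta+\pi/4 .
\end{align}
Hence $\varphi$ maps the closed unit disk into the rectangle of Lemma~\ref{lem:analytic}. On a finite lattice $F$ is entire, so $F\circ\varphi$ is analytic and bounded by $M$ on this disk. We have $0<u_*<1$ and $\varphi(u_*)=0$. Since $-\frac14<u_k\le0$, the levels lie in $[1,1+r/3]$.

The sum $\sum_kc_kF(\lambda_k)$ is the value at $u_*$ of the polynomial that interpolates $F\circ\varphi$ at the nodes $u_k$. Hermite's remainder formula~\cite{trefethen} gives
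\begin{align}
&F(0)-\sum_kc_kF(\lambda_k)\nonumber\\
&\quad=\frac1{2\pi i}\oint_{|u|=1}\frac{F(\varphi(u))}{u-u_*}\prod_{k=0}^n\frac{u_*-u_k}{u-u_k}\,du .
\end{align}
The modulus of this integral is at most $Mq^{n+1}/(1-u_*)$, with
\begin{align}
q=\frac{u_*+\eta}{1-\eta}=\frac{1+3u_*}{3+u_*}<1 .
\end{align}
The sign of $c_k$ is $(-1)^k$, which is also the value of the Chebyshev polynomial $T_n(1+2u/\eta)$ at $u_k$. Interpolation is exact for this polynomial. Using $T_n(1+2x)\le e^{2n\sqrt x}$ for $x\geq0$, we obtain
\begin{align}
W\equiv\sum_k|c_k|&=T_n(1+2u_*/\eta)\le e^{\gamma n},\nonumber\\
\gamma&=4\sqrt{u_*/(1-u_*)} .
\end{align}
This proves Eq.~(\ref{eq:main}).

Choose the smallest $n\geq1$ with $Cq^n\le\epsilon/2$. For each sample, draw $k$ with probability $|c_k|/W$, run a trajectory at $\lambda_k$, and record $W\,\mathrm{sgn}(c_k)\langle\Psi|O|\Psi\rangle$. The recorded value is bounded by $W$. Thus $\lceil4W^2/\epsilon^2\rceil=O(\epsilon^{-p})$ samples make the statistical error at most $\epsilon/2$.

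\emph{Part (b).} Take $\ell=L$ and $r=\ln L/(3600gt)$. Then $\tau=72gtrL$, and the left side of Eq.~(\ref{eq:cond}) is $\frac12L\ln L+O(\ln L)$. Its right side is
\begin{align}
L\ln L-L\ln\Big[16e\Big(14\mathcal Jt+\frac{\ln L}{300}\Big)\Big].
\end{align}
Both Eq.~(\ref{eq:cond}) and $r\ge1$ therefore hold once $L\ge L_0(\mathcal Jt)$. For $r\ge1$, the number $u_*$ is $O(1/r)$ and is bounded away from one. Hence $\gamma=O(r^{-1/2})$, while $\ln(1/q)$ is bounded below. This gives $p-2=O(r^{-1/2})$.

\emph{Part (c).} Put $r=\xi/(gt)$. Then $\kappa t\le14T+12\xi$ and $\tau=9d\xi(2\ell)^d/L$. We can thus satisfy Eq.~(\ref{eq:cond}) with $\ell$ and $\xi>0$ depending only on $d,L,T$.

The left side of Eq.~(\ref{eq:rich}) is the modulus of the $m$th forward difference of $F$ at zero. It is therefore at most $\max_{[0,m]}|F^{(m)}|$. If $r\ge2m$, Cauchy's estimate on disks of radius $r/2$ bounds this by $Mm!(2/r)^m$. If $r<2m$, we use instead the bound $2^m$, which follows from $|F(k)|\le1$. In both cases the error is at most $M(4mgt/\xi)^m$. \qed

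\subsection{Proof of Corollary~\ref{cor:cost}}

Take $g=\mathcal J$ and fix $L$ so that $p\le2+\delta/2$. Pad the lattice with uncoupled sites to fit the tiling. In Eq.~(\ref{eq:Delta}), use $1\le(2/3)^k(3/2)^{|S|}$ for $|S|>k$ and repeat the sum over components. This gives
\begin{align}
\sum_{|S|>k}|\Delta_S|\le2^{(d+1)w}M(2/3)^k .
\end{align}
Delete the bonds of all blocks more than $k$ neighbor steps from the support of $O$. This removes only terms with $|S|>k$. Some $k=O(\ln\epsilon^{-1})$ therefore changes $F(0)$ by at most $\epsilon/2$, and only $O(k^2)$ clusters remain relevant.

Apply Theorem~\ref{thm:main} to this truncated model with accuracy $\epsilon/2$, diagonalizing each $\Gamma_\mu$ once. We count elementary functions and random draws as single operations. A trajectory has $O(k^2)$ events on average. It is propagated exactly between events, at a cost polynomial in $k$ for fixed $L$. The total cost is $\epsilon^{-p}$ times a power of $\ln\epsilon^{-1}$, and the storage is $O(k^2)$. \qed

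\subsection{Short-time bias of the C-dTWA}
\label{app:bh}

We take a periodic lattice with at least two clusters and at least four sites along each axis, and write $\delta n_i=n_i-1$. To first order in $t$, each bond acquires the states $|2,0\rangle$ and $|0,2\rangle$, each with amplitude $i\sqrt2Jt$. This gives the first line of Eq.~(\ref{eq:bias}).

In the C-dTWA~\cite{nagao}, the initial cluster matrices are tensor products of independent site matrices. Their diagonals are $(0,1,0)$, so the trace of $\delta n_i$ vanishes in every sample. The trace of $a_i$ is
\begin{align}
\alpha_i=\frac{(\sqrt2+1)(r^1_i+ir^2_i)+(\sqrt2-1)(r^6_i+ir^7_i)}{2\sqrt2},
\end{align}
where the four $r^a_i$ are independent uniform signs. Consequently $\mathbb E\alpha_i=\mathbb E\alpha_i^2=0$ and $\mathbb E|\alpha_i|^2=3/2$.

On a cut bond, the estimate of $\langle\delta n_i\delta n_j\rangle$ is $t^2\,\mathbb E[\dot n_i\dot n_j]+O(t^3)$. At $t=0$,
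\begin{align}
\dot n_i=iJ\sum_{k\sim i}(\alpha_i^*\alpha_k-\alpha_k^*\alpha_i).
\end{align}
Only the shared bond survives the average. It gives $\mathbb E[\dot n_i\dot n_j]=-2J^2(3/2)^2=-\frac92J^2$.

On an uncut bond, differentiate $\mathrm{Tr}[\delta n_i\delta n_j\mathcal A_\mu]$ at most twice using Eq.~(\ref{eq:mf}). A term containing $\Phi_\mu$ or its derivative either retains a factor $\delta n_i$ or $\delta n_j$, or contains the amplitude of some outside site exactly once. Its average vanishes in both cases. The terms containing only $\Gamma_\mu$ give the exact value $-4(Jt)^2$, because the average of $\mathcal A_\mu(0)$ is the initial cluster state. A fraction $1/L$ of the bonds is cut, which proves the second line of Eq.~(\ref{eq:bias}).

\end{document}
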